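# The Restricted Isometry Threshold of a Dynamical System for Low-Rank Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient flow on an overparameterized factorization $UU^T$, started near zero, recovers a low-rank matrix from linear measurements without explicit regularization. For rank $r$ and condition number $\kappa$, existing guarantees require a restricted isometry constant of order at most $1/(\kappa^2\sqrt r)$. This paper determines the correct order for guarantees that hold at every small initialization scale. A constant of $1/(200\kappa\sqrt r)$ is sufficient. For $\kappa\ge6$ and large $r$, a constant of $40/(\kappa\sqrt r)$ is not: the flow can fit the measurements while its relative error never falls below $1/6$. Both proofs treat the flow as a thresholded linear system and control its active set, following the analysis of the Locally Competitive Algorithm by Balavoine, Rozell and Romberg.

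## I. Introduction

Matrix sensing asks for a positive semidefinite $d\times d$ matrix $X^*$ of rank $r$, given linear measurements $\mathcal A(X^*)$. A standard model of implicit regularization [2] minimizes $\frac14\|\mathcal A(X^*-UU^T)\|^2$ over *square* matrices $U$ by gradient flow:
$$\dot U=GU,\qquad G=\mathcal A^*\mathcal A(X^*-X),\qquad X=UU^T,\qquad U(0)=\alpha I. \tag{1}$$
Many matrices fit the data, and only the small scale $\alpha$ favors low rank.

Li, Ma and Zhang [3] proved recovery under the Restricted Isometry Property (RIP). Their RIP constant decreases with $r$ and with the condition number $\kappa=\|X^*\|/\sigma_r$, where $\sigma_r$ is the smallest nonzero eigenvalue of $X^*$. They questioned both dependences and conjectured that an absolute constant suffices. Wind [5] expressed the opposite belief about the dependence on $r$. We show that both dependences are real and find their exact order.

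The method comes from Balavoine, Rozell and Romberg [1], who studied the Locally Competitive Algorithm (LCA) for sparse vectors. They assume a bound on the active set, solve the resulting linear equations, and verify that the inactive nodes stay below threshold. We carry this argument over to (1). Used directly, it proves recovery. Used with a prescribed *wrong* active set, it produces measurements on which recovery fails.

Section II reviews earlier work and describes the nodes of (1). Section III states the two theorems, and Section IV translates them into numbers of measurements. The proofs are in the appendices.

## II. Background and Related Work

### A. Existing guarantees

**Definition 1.** $\mathcal A$ satisfies the RIP with parameters $(q,\delta)$ if
$$(1-\delta)\|Z\|_F^2\le\|\mathcal A(Z)\|^2\le(1+\delta)\|Z\|_F^2$$
for all symmetric $Z$ of rank at most $q$.

*1) Convex programs and vector problems.* Nuclear norm minimization recovers $X^*$ under the RIP of order $2r$ with any $\delta<1/\sqrt2$ [7]. For $s$-sparse vectors, the LCA activates no false node when $\delta\lesssim1/\sqrt s$, and a constant $\delta$ keeps $O(s)$ nodes active [1]. A constant also suffices for the diagonal version of (1) [8].

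*2) Factorized gradient descent.* The condition in [3] is $\delta\lesssim1/(\kappa^3\sqrt r\log^2d)$. Stöger and Soltanolkotabi [4] improved it to $\delta\lesssim1/(\kappa^2\sqrt r)$ in our normalization, and Wind [5] obtained the same order for rectangular matrices. Each guarantee holds for every $\alpha$ below a level that does not depend on the particular operator.

Stöger and Zhu [6] avoid the factor $\sqrt r$ using spectral initialization and properties of Gaussian measurements beyond the RIP. Li, Luo and Lyu [9] show, without an RIP assumption, that (1) need not minimize the nuclear norm. None of these papers shows how small $\delta$ has to be.

### B. The flow as a network of nodes

With $S=G+X$, equation (1) becomes
$$\dot X=SX+XS-2X^2,\qquad X(0)=\alpha^2I. \tag{2}$$
A *node* is a member of a basis of solutions of the linear equation $\dot u=Su$. Appendix A shows that a node contributes to $X$ only after $|u|$ has grown to about $1/\alpha$. Thus $u$ plays the role of the LCA's internal state, and $1/\alpha$ plays the role of its threshold.

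We write $\ell=\log(1/\alpha)$. A quantity is *negligible* if it is $O(e^{-c\ell})$ for some $c>0$ as $\alpha\to0$.

## III. Controlling the Active Set

The first result gives a condition under which only $r$ nodes become active.

**Theorem 1.** *Suppose that $\mathcal A$ satisfies the RIP with parameters $(4r,\delta)$, where*
$$\delta\le\frac1{200\,\kappa\sqrt r}.$$
*Then $\|X(12\ell/\sigma_r)-X^*\|_F\le C\alpha$ for all $\alpha<\alpha_0$, where $C$ and $\alpha_0$ depend only on $d$ and $X^*$.*

The second result shows that only the numerical constant can be improved. Assuming the RIP at a higher order does not help.

**Theorem 2.** *Let $\kappa\ge6$, $r\ge r_0(\kappa)$ and $q\ge r$. There are $d\le2\kappa^2qr$, a matrix $X^*\succeq0$ of rank $r$ and condition number at most $\kappa$, and $\alpha_0>0$ with the following property. For every $\alpha<\alpha_0$, some $\mathcal A$ satisfies the RIP with parameters*
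$$\Big(q,\ \frac{40}{\kappa\sqrt r}\Big),$$
*while the flow (1) has $\mathcal A(X(t))\to\mathcal A(X^*)$ and*
$$\|X(t)-X^*\|_F\ge\tfrac16\|X^*\|_F\quad\text{for all }t\ge0.$$
*On this instance, the same holds for gradient descent with every sufficiently small step size.*

Let $\delta_*(r,\kappa)$ be the supremum of those $\delta$ for which
$$\lim_{\alpha\to0}\ \sup_{\mathcal A\in\mathrm{RIP}(4r,\delta)}\ \inf_{t\ge0}\|X(t)-X^*\|_F=0$$
for every $X^*\succeq0$ of rank $r$ and condition number at most $\kappa$, in every dimension. For $\kappa\ge6$ and $r\ge r_0(\kappa)$, the theorems give
$$\frac1{200\,\kappa\sqrt r}\le\delta_*(r,\kappa)\le\frac{40}{\kappa\sqrt r}.$$
In particular, the conjecture of [3] fails even for bounded condition number and constant accuracy, whatever the stopping rule.

The mechanism behind Theorem 2 is as follows. Half of a large eigenspace of $X^*$ is learned first. The learned half can be rotated within that eigenspace at almost no cost. Such a rotation changes $X$ by order $\sqrt r\|X^*\|$, so it can change a growth rate by order $\delta\sqrt r\|X^*\|\approx\sigma_r$. This is just enough to bridge the gap between $\sigma_r$ and zero.

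Each node about to become active is therefore carried down to rate zero and replaced by a fresh one. A rank-one "clock" inside the same flow times these moves. Meanwhile a high-rank block grows slowly, and eventually it fits the data.

## IV. Application to Compressed Sensing Matrices

**Theorem 1 with random measurements.** A Gaussian operator with $O(qd/\delta^2)$ measurements has the RIP with parameters $(q,\delta)$ with high probability [6]. The flow therefore succeeds with $O(\kappa^2r^2d)$ measurements. The condition of [4], which also covers explicit step sizes, requires $O(\kappa^4r^2d)$.

**Theorem 2 with few measurements.** Take $q=4r$ and pad the instance with zeros to a much larger dimension $d$. Measure the new diagonal block and the off-diagonal block by separate Gaussian maps. The RIP is preserved, the flow stays block diagonal, and the original block evolves as before. Failure thus also occurs with $O(\kappa^2r^2d)\ll d^2$ measurements. Nuclear norm minimization succeeds on all these instances.

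## V. Conclusions

For guarantees valid at every small initialization scale, the RIP threshold of (1) has order $1/(\kappa\sqrt r)$. The LCA gains a factor $\sqrt s$ by allowing extra active nodes, and the matrix flow admits no such gain.

The operator in Theorem 2 and the admissible step sizes depend on $\alpha$, and $\alpha_0$ is very small. The theorem makes no claim about moderate $\alpha$, random initialization or typical Gaussian operators.

## Appendix A: Node Dynamics

Let $S(t)$ be any piecewise continuous symmetric matrix. On solutions of $\dot u=Su$, define
$$\langle u,v\rangle_t=\alpha^{-2}u(0)^Tv(0)+2\int_0^tu^Tv .$$
Let $Y$ be a fundamental matrix and $\Gamma(t)$ the Gram matrix of its columns. Since $\dot\Gamma=2Y^TY$, differentiation shows that the solution of (2) is
$$X=Y\Gamma^{-1}Y^T. \tag{3}$$
This is the classical linearization of a Riccati equation; see [10] for its use with constant $S$.

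Let $\Psi$ be the fundamental matrix with $\Psi(0)=I$. For every nonzero solution $u$,
$$\frac{uu^T}{\|u\|_t^2}\preceq X\preceq\alpha^2\Psi\Psi^T,\qquad \|X(t)\|\le\max\Big\{\alpha^2,\ \sup_{s\le t}\lambda_{\max}(S(s))\Big\}. \tag{4}$$
The first two bounds follow from (3), and the last from (2).

In dimension one, (3) reads
$$\frac1{x(t)}=\alpha^{-2}e^{-2\int_0^tS}+2\int_0^te^{-2\int_s^tS}\,ds. \tag{5}$$
Suppose that $S=s_0+O(\eta)$ up to a time $t=O(\ell)$, with $s_0\ge1$ fixed and $\eta\le1/\ell$. Then (5) gives
$$x(t)/s_0=\mathbf 1_{t>\ell/s_0}+O\big(\eta+e^{-|t-\ell/s_0|}\big). \tag{6}$$

## Appendix B: Lemmas

Call a node *quiet* if $\alpha|u|$ is negligible up to the time considered.

**Lemma 1.** *Let $t=O(\ell)$, $\|X(t)\|=O(1)$ and $Y(0)=I+o(1)$. Normalize the nodes in $\|\cdot\|_t$, and split them into a selected set and a set of quiet nodes. Suppose that each selected node has inner product $O(\varepsilon)$ with every other node, where $\varepsilon=o(1)$. If the columns of $\hat Y$ are the normalized selected nodes, then*
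$$X(t)=\hat Y(t)\big(I+O(\varepsilon)\big)\hat Y(t)^T+\text{negligible}.$$

*Proof.* By Cauchy–Schwarz, the integral part of a normalized inner product involving a quiet node is negligible. Hence $\Gamma=I+o(1)$. By the Schur complement formula, the selected block of $\Gamma^{-1}$ is $I+O(\varepsilon)$. In (3), the quiet columns are negligible and the others are bounded by (4). ∎

The next lemma is Levinson's integral equation [11], with jumps allowed. Let $D=\operatorname{diag}(g_i(t))$, let $g(t)$ be a reference rate, and put
$$h_i(t,s)=\exp\int_s^t(g_i-g).$$
For each row $i$, keep $[0,T]$ whole or *cut* it at one point. Give each piece a *base point* $t_*$ and a base value, 0 or 1. The choice is *admissible* if $h_i(t,s)=O(1)$ whenever $t$ is in the piece and $s$ lies between $t_*$ and $t$. Let $w_i^\circ(t)$ be the base value times $h_i(t,t_*)$.

**Lemma 2.** *For an admissible choice and $\int_0^T\|R\|=o(1)$, the equations*
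$$w_i(t)=w_i^\circ(t)+\int_{t_*}^th_i(t,s)(Rw)_i(s)\,ds$$
*have a unique bounded solution. It depends continuously on $D,g,R\in L^1$, and*
$$\sup|w-w^\circ|=O\Big(\int|Rw^\circ|\Big),\qquad \sup|w_i-w_i^\circ|=O\Big(\int|e_i^TR|\Big). \tag{7}$$
*If row $i$ is cut at $\tau$, with value 0 at base point 0 and second base point $t_*$, its jump is*
$$w_i(\tau-)-w_i(\tau+)=\int_0^{t_*}h_i(\tau,s)(Rw)_i\,ds-w_i^\circ(\tau+). \tag{8}$$
*If all jumps vanish, then $v=e^{\int_0^tg}w$ solves $\dot v=(D+R)v$.*

*Proof.* The integral operator has norm $O(\int\|R\|)=o(1)$ on bounded functions. Its Neumann series gives existence, uniqueness, continuity and (7). Subtracting the one-sided limits gives (8), and differentiation gives the last claim. ∎

**Exchanges.** We call coordinate directions *sites*. There are symmetric $2\times2$ matrices $M_1,\dots,M_4$ with
$$e^{M_4}e^{M_3}e^{M_2}e^{M_1}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}0&-2\\ \frac12&3\end{pmatrix}\begin{pmatrix}2&-3\\0&\frac12\end{pmatrix}.$$
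Indeed, each factor on the right has distinct positive eigenvalues. It therefore equals $VD_0V^{-1}=(VD_0V^T)(VV^T)^{-1}$, a product of two positive definite matrices (compare [12]).

An *exchange* of two sites consists of four consecutive nonnegative pulses of unit area, with matrices $M_1,\dots,M_4$ on those sites. Suppose that
$$S=S_{\rm diag}+F+S_{\rm rem},$$
where $F$ consists of exchanges. Suppose also that exchanged sites have equal entries in $S_{\rm diag}$ throughout their exchange.

Define the frame $\dot W=FW$, $W(0)=I$. For a fixed number of exchanges, $W$ and $W^{-1}$ are bounded. Between exchanges, $W$ is a known signed permutation. The substitution $u=Wv$ gives
$$\dot v=(D+R)v,\qquad R=W^{-1}S_{\rm rem}W,$$
where $D$ is diagonal and gives each node the rate of the site it occupies.

A *correction* for a set of pairs $(m,n)$ is a pulse of unit area with matrix
$$W\sum p_{mn}(e_me_n^T+e_ne_m^T)W^T.$$
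It is placed between exchanges and counted in $S_{\rm rem}$. The numbers $p_{mn}$ will be used to cancel jumps.

## Appendix C: Proof of Theorem 1

Implied constants depend only on $d$ and $X^*$; the RIP gives $\|\mathcal A\|=O(1)$. By polarization,
$$|\langle(\mathcal A^*\mathcal A-I)Z,Z'\rangle|\le\delta\|Z\|_F\|Z'\|_F\quad\text{if }\operatorname{rank}Z+\operatorname{rank}Z'\le4r. \tag{9}$$
Let $\Pi$ project onto the top $r$ eigenvectors of $X$. Put $\zeta=\lambda_{r+1}(X)$ and $Z=X^*-\Pi X\Pi$.

*Inactive nodes.* Suppose that $\zeta\le\alpha$ up to time $t\le12\ell/\sigma_r$. The loss decreases, so $\|Z\|_F\le2\|X^*\|_F\le2\kappa\sigma_r\sqrt r$ for small $\alpha$. By (9),
$$\|S-X^*\|\le\sigma_r/100+O(\alpha)\le\sigma_r/50.$$

Split a solution as $u_V+u_\perp$, where $V$ is the range of $X^*$. In the cone $|u_\perp|\le|u_V|$, the norm $|u_V|$ grows at rate at least $0.96\sigma_r$. Where $|u_\perp|\ge|u_V|$, the norm $|u_\perp|$ grows at rate at most $0.04\sigma_r$. The cone is therefore forward invariant.

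A nonzero solution with $u(t)\perp V$ was never in the cone, so $|u(t)|\le e^{0.04\sigma_rt}|u(0)|$. These solutions form a space of dimension $d-r$. By (4), $\zeta\le\alpha^2e^{0.08\sigma_rt}<\alpha$. By continuity, the assumption holds on all of $[0,12\ell/\sigma_r]$.

*Active nodes.* Let $t\ge2\ell/\sigma_r$. Solutions starting in $V$ stay in the cone, so
$$\|u\|_t^2\le\Big(\alpha^{-2}e^{-1.92\sigma_rt}+\frac4{1.92\sigma_r}\Big)|u(t)|^2\le\frac3{\sigma_r}|u(t)|^2.$$
Thus $X\succeq(\sigma_r/3)vv^T$ for every unit $v\in\Psi(t)V$. It follows that $\lambda_r(X)\ge\sigma_r/3$ and $|\Pi^\perp v|^2\le3\alpha/\sigma_r$. The largest angle between $V$ and the range of $\Pi$ is then at most $\pi/4+o(1)<\pi/3$.

The rows of $\Pi^\perp X^*$ lie in $V$, so $\|\Pi^\perp Z\Pi^\perp\|_F^2\le3\|\Pi^\perp Z\Pi\|_F^2$. Hence $\|Z\|_F^2\le5\|Z\Pi\|_F^2$, and (9) gives
$$\|G\Pi\|_F\ge0.44\|Z\|_F-O(\alpha).$$
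For $f=\|\mathcal A(X^*-X)\|^2$, we obtain
$$\dot f=-4\|GU\|_F^2\le-\tfrac43\sigma_r\|G\Pi\|_F^2\le-\tfrac15\sigma_rf+O(\alpha^2).$$
After a further time $10\ell/\sigma_r$, we have $f=O(\alpha^2)$. The RIP and $\zeta\le\alpha$ finish the proof. ∎

## Appendix D: Proof of Theorem 2

Fix $\kappa,r,q$, with $r$ large in terms of $\kappa$. Unless stated otherwise, asymptotic notation refers to $\alpha\to0$. It is uniform in $t\in[0,T]$ and in the tuning parameters introduced below.

### 1) Constants and times

Let $P=\lceil\kappa^2\rceil+1$. Let $\rho_1=1,\dots,\rho_P=3/\kappa$ decrease in equal steps. Put $\rho_{P+1}=0$ and $\Delta_i=\rho_i-\rho_{i+1}$.

Take group sizes $k_i=k_0$ for $i<P$ and $k_P=(P-1)k_0$, with $k=\sum_{i=1}^P k_i\in[r/4,0.3r]$. Then
$$\Delta_i/\sqrt{k_i}\le4.25/(\kappa\sqrt k). \tag{10}$$
Define
$$d_1=(P-1)qr,\quad K=\lceil144\sqrt{d_1r}/k\rceil,\quad J=k+P+4kK,\quad N=2(5+13P)J+3,$$
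$$\lambda=N^{-3},\qquad\nu=\lambda/(16k),\qquad\theta=\lambda/100,\qquad\sigma=\nu\lambda/120.$$

We use three families of time intervals, all with endpoints proportional to $\ell$.

- **Cells** are the intervals between the times $\tau_l=\tau_0+l\theta\ell/(14P)$, for $0\le l\le7(P-1)$. Choose $\tau_0$ so that $2\sum_i\Delta_i\tau_{7(i-1)}=(1-\theta)\ell$. All $\tau_l$ lie in $[(\frac12-\theta)\ell,\frac12\ell]$. Call the last one $\tau_*$.
- **Slots** are $\Omega_0=[0.6\ell,0.9\ell]$ and intervals $\Omega_1,\Omega_2,\dots$ that partition $[\ell,T]$. The latter form $J$ *cycles*, each of $5+13P$ equal slots. The first $k+P$ cycles share the time $\sigma\ell/2$ equally. Each later cycle lasts $\ell/(4k)$, so $T=(1+\sigma/2+K)\ell$.
- **Windows** $I_j=[t_j,t_{j+1}]$, for $1\le j\le N$, partition $[0.6\ell,T]$. The window $I_{2n+2}$ is the middle third of $\Omega_n$.

### 2) Sites and target

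The *core* consists of the sites in the table. Here $\Sigma_i$ and $Q_i^\pm$ are coordinate projections. We put $Q^\pm=\sum_iQ_i^\pm$ and $Q=Q^++Q^-$. For a single site $a$, write $E_a=e_ae_a^T$ and $X_a=X_{aa}$. The table defines a diagonal matrix $S_0$.

| Sites | Entry of $S_0$ | Approximate entry of $X^*$ |
|---|---|---|
| starter groups $\Sigma_i$, of size $k_i$ | $s_i=\ell/\tau_{7(i-1)}$ | $s_i$ |
| timers $l=0,\dots,7(P-1)$ | $\ell/\tau_l$ | $\ell/\tau_l$ |
| first ladder $b_1,\dots,b_P$ | $2\rho_i$ | $2\rho_{i+1}$ |
| dial $c_1,\dots,c_N$ | 0 | 0 |
| band groups $Q_i^+,Q_i^-$, each of size $k_i$ | 1 | 1 |
| second ladder $z_1,\dots,z_P$ | $\rho_{i+1}$ | $\rho_i$ |
| reservoir of $J$ sites | 0 | 0 |
| anchor $h$ | $-3\rho_P$ | $\rho_P$ |
| padding | 1 | 1 |

The first ladder and the dial form the *clock block*. The band, second ladder and reservoir form the *main block*.

Write $(A\odot B)Z=\langle A,Z\rangle B+\langle B,Z\rangle A$, and define
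$$\mathcal E_0=\sum_i\frac{2\Delta_i}{s_ik_i}\Sigma_i\odot E_{b_i}-\sum_i\frac{\Delta_i}{k_i}Q_i^+\odot E_{z_i}-\frac{2\rho_P}kQ\odot E_h,\qquad X^*=(I+\mathcal E_0)^{-1}S_0 .$$
Within each sum the factors are mutually orthogonal. Hence (10) gives $\|\mathcal E_0\|\le17/(\kappa\sqrt k)\le34/(\kappa\sqrt r)$.

The matrix $X^*$ is diagonal, constant on groups, and independent of $\alpha$. Its defining equations are triangular apart from coefficients of order $1/k_0$. As $k_0\to\infty$, its entries therefore tend to the last column of the table.

The zero entries, including the one at $b_P$, are exact, and so are the timer entries. The band entries are at least 1. All nonzero entries lie in $[2.7/\kappa,2.2]$, so the condition number is at most $\kappa$. Choose the padding to make the rank $r$.

The core dimension $d_0$ is at most an absolute constant times $\kappa^2\sqrt{d_1r}$. Thus $d_0\le d_1/36$ for large $r$.

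### 3) The schedule

*Clock block.* The node starting at $b_1$ is the *carrier*, numbered 0. The node starting at $b_{i+1}$ is *occupant* $i$.

For $i<P$, consider the seven cells following $\tau_{7(i-1)}$. The first and last are empty. The second to fifth exchange $b_i$ and $b_{i+1}$. The sixth corrects the pair (occupant $i$, carrier), with parameter $|p_i|\le\ell^{-0.9}$. Let $C'_l$ be the matrix assigned to $[\tau_{l-1},\tau_l]$.

*Main block.* The $k$ nodes starting in $Q^+$ are *leaders*. The others are *followers*, numbered in the order $Q^-,z_1,\dots,z_P$, reservoir. To *flip* group $i$ is to exchange $Q_i^+$ and $Q_i^-$, site by site and simultaneously.

At the start of cycle $n$, followers $n,\dots,n+k-1$ occupy $Q^-$, and follower $n+k+i-1$ occupies $z_i$. The cycle uses one pulse per slot:

1. Exchange the site of follower $n$ with $z_1$. Correct the pairs $(m,n)$ with $n<m\le n+k$.
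2. For $i=1,\dots,P-1$: flip group $i$, exchange $z_i$ and $z_{i+1}$, correct $(n+k+i,n)$, and flip group $i$ again.
3. Flip group $P$. Exchange $z_P$ with the reservoir site of follower $n+k+P$. Correct all $(m,n)$ with $m\ge n+k+P$, and flip group $P$ again.

Thus follower $n$ descends to the reservoir, and the queue behind it advances by one place. The parameters satisfy $|p_{mn}|\le\ell^{-2}$.

Let $C_n$ be the matrix assigned to slot $\Omega_n$. Put
$$B_0=\nu(Q^+-Q^-),\qquad B_n=\beta_nC_n,\qquad\frac1{3|\Omega_n|}\le\beta_n\le\frac{36}{\lambda|\Omega_n|}\quad(n\ge1),$$
$$\Lambda=\sum_j\Big(j\lambda E_{c_j}+\omega_j(e_{b_P}e_{c_j}^T+e_{c_j}e_{b_P}^T)\Big),\qquad|\omega_j|\le\ell^{-10}.$$
The tuning parameters $(p_i,\omega_j,p_{mn},\beta_n)$ range over a box.

### 4) The measurements

Let $\mathcal E=\mathcal E_0+\mathcal E_1$, where
$$\mathcal E_1=\frac{E_h}{X_h^*}\odot\Lambda+\sum_{l\ge1}\frac{\tau_lE_l-\tau_{l-1}E_{l-1}}{\ell}\odot\frac{C_l'}{\tau_l-\tau_{l-1}}-\sum_{n\ge0}E_{c_{2n+2}}\odot B_n .$$
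Then $\|\mathcal E_1\|\le\kappa N^{-3/2}+\nu\sqrt{2k}+o(1)\le1/(\kappa\sqrt r)$.

Append $d_1$ coordinates and extend $X^*$ and $\mathcal E$ by zero. Let $V=(0\oplus I_{d_1})/\sqrt{d_1}$, and define
$$\mathcal LZ=Z+\langle V,Z\rangle\Big(\frac{X^*}{\|X^*\|_F}-V\Big),\qquad\mathcal A=(I+\mathcal E)^{1/2}\mathcal L .$$
If $\operatorname{rank}Z\le q$, then $\|\mathcal LZ-Z\|_F\le\sqrt{2q/d_1}\,\|Z\|_F$. Together with $\|\mathcal E\|\le35/(\kappa\sqrt r)$, this proves the stated RIP throughout the box.

The flow preserves the form
$$X=X_{\rm core}+\xi\|X^*\|_FV.$$
Here $X_{\rm core}$ is block diagonal, with a clock block, a main block and scalar blocks elsewhere. Put
$$Z=(1-\xi)X^*-X_{\rm core},\qquad G_0=(I+\mathcal E)Z,\qquad c_0=\frac1{\sqrt{d_1}\,\|X^*\|_F}.$$
Then $\mathcal L(X^*-X)=Z$ and $G=G_0\oplus c_0\langle X^*,G_0\rangle I$. Hence the core obeys (2), with
$$S=(1-\xi)S_0-\mathcal E_0X_{\rm core}+\mathcal E_1Z,\qquad\dot\xi=2c_0\xi\langle X^*,G_0\rangle. \tag{11}$$

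### 5) Imposing the intended active set

Write $x_n=X_{c_{2n+2}}$ and $a_i=\langle Q_i^+,X\rangle/k_i$. Put
$$\mu=\max_j\|M_j\|\cdot\max_{n\ge1}\frac{108}{\lambda|\Omega_n|},$$
which is a constant multiple of $1/\ell$. The intended bounds are:

- **(a)** $\xi,X_h,X_{z_i}\le\ell^{-8}$.
- **(b)** $X_{b_i}\le\ell^{-8}$ for $t\le\tau_*$, and $X_{b_P}\le1/\ell$ afterwards.
- **(c)** $x_n\ge\lambda/4$ on the middle ninth of $\Omega_n$, and $x_n\le\ell^{-8}$ outside its middle two thirds.
- **(d)** $a_i\le1+2\mu$ always, and $a_i\le\ell^{-4}$ for $t\le0.9\ell$. In cycle slots that are not part of a flip, $a_i$ is within $\ell^{-4}$ of its *nominal value*. This value is 1 if the leaders of group $i$ are scheduled to be in $Q_i^+$, and 0 otherwise.

Define a *clipped system* by replacing these quantities, in the formula for $S$, by the nearest values satisfying (a)–(d). For $a_i$, do this only in the entry of $S$ at $z_i$. Keep $G_0=S-X_{\rm core}$. Bars denote clipped values.

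While $\|X_{\rm core}\|\le3$ off the anchor, $\lambda_{\max}(S)<3$ there, so (4) preserves this bound. The anchor has a bounded rate, and $\xi$ solves a linear equation with bounded coefficient. Clipping is Lipschitz. The solution therefore exists on $[0,T]$ and is continuous in the parameters.

Steps 6 and 7 concern the clipped system, for arbitrary parameters in the box.

### 6) The clock block

*Rates.* The timers have rates $\ell/\tau_l+O(1/\ell)$. By (6), they contribute
$$\sum_l\frac{\mathbf 1_{[\tau_{l-1},\tau_l]}}{\tau_l-\tau_{l-1}}C_l'$$
to $S$, with an error $O(1/\ell)$ in $L^1$.

Apart from these pulses, site $b_i$ has rate $2\rho_i(1-\bar\xi)-2\Delta_i\chi_i/s_i$, where $\chi_i$ is the value of $X$ on $\Sigma_i$. By (b) and (6), for $t\le\tau_*$ this rate equals
$$2\rho_i-2\Delta_i\mathbf 1_{t>\tau_{7(i-1)}}+O\big(\ell^{-8}+e^{-|t-\tau_{7(i-1)}|}\big).$$
In the five nonempty cells of stage $i$, set the rates of $b_i$ and $b_{i+1}$ to exactly $2\rho_{i+1}$, and put the difference in $S_{\rm rem}$. The frame of Appendix B then gives $\int\|R\|=O(\ell^{-0.9})$, with the following node rates.

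- Occupant $i$ has rate $2\rho_{i+1}+O(\ell^{-8})$ until $\tau_*$. Afterwards it stays within $\Delta_1/2$ of $2\rho_{i+1}$, because the rate of its starter changes by at most $3\Delta_i/k_i+o(1)$.
- Dial node $j$ has rate within $\lambda/3$ of $j\lambda$. Here the feedback through $B_0$ is at most $4k\nu=\lambda/4$, and that through each other $B_n$ is $O(1/\ell)$.
- The carrier's rate $g_0$ differs from $2\sum_i\Delta_i\mathbf 1_{t<\tau_{7(i-1)}}$ by $O(1)$ in $L^1$.

In particular,
$$\int_0^tg_0\le(1-\theta)\ell+O(1),\quad\text{with equality up to }O(1)\text{ for }t\ge\tau_*. \tag{12}$$
Dial row $j$ of $R$ is $\omega_j(1+o(1))e_{b_P}^TW$.

*Nodes other than the carrier.* Apply Lemma 2 with $g$ equal to the node's own rate. Its own row has value 1 at time 0, and all other base values are 0. Among the non-carrier rows, use base point $T$ for faster nodes and 0 for slower ones.

For the carrier row, use a point of the node's correction cell if the node is an occupant, and $\tau_*$ if it is a dial node. The rate ordering makes these choices admissible, and there are no cuts. Dial nodes are quiet, since $(N+1)\lambda T\le\ell/2$.

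*The carrier.* Take $g=g_0$ before $t_1$. On $I_j$, let $g$ be the rate of dial node $j$. Choose the rows as follows.

- Row 0 has value 1 at time 0.
- Occupant row $i$ is cut in its correction cell, with value 0 at times 0 and $T$.
- Dial row $j$ is cut at $\tau_*$, with value 0 at time 0 and value 1 at $t_j$.

Up to bounded integrals, each row that is cut is slower than $g$ before its cut. It is faster than $g$ from the cut to its second base point. Dial row $j$ is no faster than $g$ after $t_j$, and row 0 is never faster. The choice is therefore admissible.

Moreover, $w^\circ_{c_j}=1$ on $I_j$, and everywhere
$$w_{c_j}^\circ(t)=O\big(e^{-\lambda\operatorname{dist}(t,I_j)/3}\big). \tag{13}$$

By (7) and (8), the jump in occupant row $i$ is
$$p_i+O(1/\ell). \tag{14}$$

For dial row $j$ and $s\le t_j$, the kernel in (8) is $O(e^{-\lambda|s-\tau_*|/3})$. It is bounded below for $|s-\tau_*|\le1$. Also $(Ww)_{b_P}=1+o(1)$ on a neighborhood of $\tau_*$ whose radius is proportional to $\ell$. The jump is thus
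$$A_j\omega_j+\text{negligible}, \tag{15}$$
with $A_j$ bounded below by a positive constant.

### 7) The main block

By (11), the main block of $S$ is
$$Q+\sum_i(\rho_{i+1}+\Delta_i\bar a_i)E_{z_i}+\sum_{n\ge0}\mathbf 1_{\Omega_n}\bar x_nB_n+O(\ell^{-8}). \tag{16}$$
For $n\ge1$, replace $\beta_n$ in the displayed sum by $1/\int_{\Omega_n}\bar x_n$. This gives pulses of unit area, and the exchange pulses have norm at most $\mu$. The modified matrix equals (16) when
$$\beta_n\int_{\Omega_n}\bar x_n-1=0\quad\text{for all }n\ge1. \tag{17}$$

Include the $B_0$ term in $S_{\rm diag}$. In cycle slots outside flips, put the nominal values of $a_i$ in $S_{\rm diag}$ and the differences in $S_{\rm rem}$. Exchanged sites then have equal rates, as do the two nodes of each corrected pair.

In the moving frame, $R$ has three parts:

- the corrections, of size $O(\ell^{-2})$ in $L^1$;
- the deviations from nominal values, of size $O(\ell^{-3})$ in $L^1$;
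- a remainder of size $O(\ell^{-7})$ in $L^1$.

The first two parts vanish on all leader rows and columns.

By (d), follower rates are ordered by position, up to $O(1/\ell)$: band, $z_1,\dots,z_P$, reservoir. Up to the same error, leaders are at least as fast as all followers.

For $n<m$, let $\tau_{nm}$ be the midpoint of the slot correcting $(m,n)$, or $T$ if $n>J$. The schedule gives
$$g_m\le g_n+O(1/\ell)\ \text{ before }\tau_{nm},\qquad g_n\le g_m+O(1/\ell)\ \text{ after }\tau_{nm}. \tag{18}$$

Apply Lemma 2 to each node, with $g$ equal to its own rate. Its own row has value 1 at time 0, and all other base values are 0. For a leader, use base point 0 in every row. For follower $n$, use:

- base point $T$ in leader rows;
- base point $\tau_{mn}$ in rows $m<n$;
- a cut at $\tau_{nm}$ with base points 0 and $T$ in rows $m>n$, or just base point 0 if $n>J$.

These choices are admissible by (18). The kernel in (8) equals 1 on the relevant correction slot, so the jumps are
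$$p_{mn}+O(\ell^{-3}). \tag{19}$$

Every follower is quiet. Indeed, (c) gives $\sigma\ell\le\nu\int_{\Omega_0}\bar x_0\le\nu\ell$. At time $\ell$, the first $k+P$ followers therefore have $\int g_n\le(1-\sigma)\ell+O(1)$. For those on the ladder this uses (d) and $\sigma<0.9\Delta_1$. All of them reach rate zero within a further time $\sigma\ell/2$. Every later follower has nonzero rate for at most $k+P+1$ cycles, and hence for time at most $\ell/2$.

### 8) Tuning the parameters and removing the clipping

The Poincaré–Miranda theorem [13] states that a continuous map from a box in $\mathbb R^p$ to $\mathbb R^p$ has a zero if each component is nonpositive on the corresponding lower face and nonnegative on the upper face.

The functions in (14), (15), (17) and (19) meet these conditions for small $\alpha$. Fix a common zero. The nodes constructed above are now exact solutions of $\dot u=Su$ for the clipped system. They form bases with $Y(0)=I+o(1)$.

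*Clock block.* Select the carrier and the occupants in Lemma 1. Their ideal vectors $Ww^\circ$ are orthogonal outside exchanges, and they are quiet until $\tau_*$. The lemma thus applies with $\varepsilon=\ell^{-0.9}$.

Until $\tau_*$, the whole block is negligible. Afterwards, (7) and (12) give $X_{b_P}=O(\ell^{-1.8})$. This proves (b).

By the second bound in (7), errors in dial rows are $O(\ell^{-9})$. With (13), this gives $x_n=O(\ell^{-18})$ outside the middle two thirds of $\Omega_n$.

By (12), the carrier exceeds the threshold by an exponential factor from time $0.7\ell$ on. On the middle ninth of $\Omega_n$, it has been aligned with $c_{2n+2}$, up to $o(1)$, for a time proportional to $\ell$. Its rate during that time is at least $2\lambda/3$. Thus $|u|^2/\|u\|_t^2\ge2\lambda/3-o(1)$, and Lemma 1 proves (c).

*Main block.* Select the leaders. By (7), their relative errors are $O(\ell^{-7})$, as are the leader components of the followers. Lemma 1 applies with $\varepsilon=\ell^{-7}$. It gives $X_{z_i}=O(\ell^{-14})$ and shows that
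$$\lambda_{k+1}(X_{\rm main}(t))\text{ is negligible on }[0,T]. \tag{20}$$

Let $u^\circ$ be an ideal leader of group $i$, and put $y_i=|u^\circ|^2/\|u^\circ\|_t^2$. Then
$$a_i=y_i\frac{|Q_i^+u^\circ|^2}{|u^\circ|^2}+O(\ell^{-7}).$$
The function $y_i$ obeys (5) with rate $1+\nu\bar x_0\mathbf 1_{\Omega_0}$, plus a term of size at most $\mu$ during flips. That term is $O(\ell^{-8})$ in the last sixth of each slot.

Hence $y_i$ is negligible until $0.9\ell$ and is always at most $1+\mu$. For $t\ge\ell$, the first term of (5) is negligible, so $y_i=1+O(\ell^{-8})$ outside flips. This proves (d), and it gives $\langle Q,X\rangle\le1.1k$.

*Anchor.* Its rate is at most $-3\rho_P+2.2\rho_P+3\kappa/N+o(1)<0$. Hence $X_h\le\alpha^2$.

No clipping is active except possibly that of $\xi$. The clipped solution is therefore the true flow as long as $t\le T$ and $\xi\le\ell^{-8}$.

### 9) The flow overfits

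Define
$$H=\log\xi-\xi-c_0\operatorname{tr}X_{\rm core}\le-1.$$
This is an entropy functional of the kind used for diagonal problems [8]. Along the true flow, (11) gives
$$\dot H=2c_0\langle Z,G_0\rangle=2c_0\|\mathcal A(X^*-X)\|^2\ge c_0\|Z\|_F^2. \tag{21}$$
The loss is thus integrable. It is also nonincreasing, so it tends to zero.

The main block of $X^*$ has $2k$ eigenvalues that are at least 1. Suppose that $\xi\le\frac12$ and $\lambda_{k+1}(X_{\rm main})\le\frac14$. The Hoffman–Wielandt inequality then gives
$$\dot H\ge c_0k/16,\qquad\|X-X^*\|_F\ge\tfrac34\sqrt k\ge0.17\|X^*\|_F. \tag{22}$$
We have $H(0)=-2\ell+O(1)$ and $c_0kT/16\ge3\ell$. By (20) and (22), $\xi$ must reach $\ell^{-8}$ at a first time $T_1\le T$. At that time $H=-O(\log\ell)$.

Since the loss decreases, $\|G\|=O(1)$. By (1), the eigenvalues of $X_{\rm main}$ grow at a bounded exponential rate. So (20) keeps $\lambda_{k+1}(X_{\rm main})\le\frac14$ for a time proportional to $\ell$ after $T_1$.

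By (22), $\xi$ reaches $\frac12$ much sooner, at a first time $T_2=T_1+O(\log\ell)$. The error bound in (22) therefore holds on $[0,T_2]$.

Monotonicity of the loss also gives $\|X_{\rm core}(T_2)\|_F\le3\|X^*\|_F$. Hence
$$c_0\operatorname{tr}X_{\rm core}(T_2)\le3\sqrt{d_0/d_1}\le\tfrac12,\qquad H(T_2)\ge-1-\log2.$$
By (21), $\xi\ge e^H\ge1/(2e)>1/6$ at all later times. Since $\|X-X^*\|_F\ge\xi\|X^*\|_F$, the claim for the flow follows.

Finally, gradient descent $U\mapsto(I+\eta G)U$ preserves the same block form. It converges to the flow uniformly on $[0,T_2]$ as $\eta\to0$, and both error bounds above exceed $1/6$ strictly. On the compact set $\{H\ge-2\}$, one step changes $H$ by
$$2c_0\eta\langle Z,G_0\rangle+O(\eta^2\|G_0\|_F^2)\ \ge\ c_0\eta\|\mathcal A(X^*-X)\|^2$$
for small $\eta$. Thus $H$ keeps increasing after $T_2$, the losses are summable, and $\xi$ stays above $1/6$. ∎
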